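\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{intrthm}{Theorem}
\numberwithin{equation}{section}

\title{Hoeffding projections in $H^1$ via a one-variable contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Rzeszut and Wojciechowski says that the projection $P_m$ onto the
span of the monomials involving exactly $m$ variables is bounded on
$H^1(\D^\N)$. We deduce it from the fact that $f\mapsto f(0)+z(f-f(0))$ is a
contraction on $H^1(\D)$ for $|z|\le\frac12$, which in turn follows from a
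one-line identity. The proof uses no martingales, square functions or
decoupling. It gives $\|P_m\|\le 2^m$, and the base $2$ is optimal. A variant
covers the larger spaces $H^1_{m\,\mathrm{last}}(\T^\N)$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By Khintchine's inequality, the orthogonal projection onto the span of the
Rademacher functions is bounded on $L^p$ for $1<p<\infty$. Bonami's inequality
\cite{bonami} gives the same for the span of products of $m$ distinct Rademacher
functions. On a general product $\Omega^\N$ of probability spaces, the Walsh
expansion is replaced by the Hoeffding decomposition $f=\sum_A P_Af$
\cite{hoeffding}. Here $P_Af$ depends only on the variables indexed by the finite
set $A$ and has mean zero in each of them. Bourgain \cite{bourgwalsh} showed that
$P_m=\sum_{|A|=m}P_A$ has norm at most $c_p^m$ on $L^p(\Omega^\N)$ for
$1<p<\infty$, and Kwapie\'n \cite{kwapien} improved the constant $c_p$. On $L^1$
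the projections $P_m$, $m\ge1$, are unbounded unless $\Omega$ is trivial.

Rzeszut and Wojciechowski \cite[Theorems 1 and 4.5]{RW} found that analyticity
restores the endpoint: $P_m$ is bounded on the subspace
$H^1(\D^\N)=H^1_{\mathrm{all}}(\T^\N)$ of $L^1(\T^\N)$, and on this subspace
\begin{equation}\label{eq:RW}
\|P_m\|\le \tfrac1\e\,\bigl(\e\|P_1\|\bigr)^m\qquad(m\ge1).
\end{equation}
They bound $P_1$ by combining Bourgain's square function theorem for Hardy
martingales \cite{bourgembed} with Zinn's decoupling inequality \cite{zinn}. They
then reach $P_m$ by averaging tensor products of projections of lower order and
passing to a limit. We prove their theorem in the following sharper form.

\begin{intrthm}\label{intr1}
For every $m\ge0$, the projection $P_m$ is bounded on $H^1(\D^\N)$ and
\[ \|P_m\|\le 2^m. \]
Moreover, \eqref{eq:RW} holds, and $\limsup_{m\to\infty}\|P_m\|^{1/m}=2$.
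\end{intrthm}

The proof treats all $m$ at once. The generating function $\sum_m z^mP_m$ is a
tensor power of the one-variable operator $T_z=\E+z(\id-\E)$. Writing a
polynomial as a product of two $H^2$ functions shows that $T_z$ is a contraction
on $H^1(\D)$ for $|z|\le\frac12$, and Cauchy's formula then bounds the
coefficients $P_m$.

Under the Bohr lift, which identifies $H^1(\D^\N)$ with the Hardy space
$\mathcal H^1$ of Dirichlet series \cite{bayart}, $P_m$ keeps the terms
$b_nn^{-s}$ for which $n$ has exactly $m$ distinct prime factors. Keeping those
with at most $m$ distinct prime factors is therefore an operation of norm less
than $2^{m+1}$ on $\mathcal H^1$.

The second part of \cite{RW} studies norms given by multiple indexed square
functions. We do not treat those norms here. They are used in
\cite[Theorem 5.3]{RW} to bound $P_m$ on a space
$H^1_{m\,\mathrm{last}}(\T^\N)$ containing $H^1(\D^\N)$, and our method gives
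this bound directly, once the number $z$ is replaced by a nilpotent matrix.

\begin{intrthm}\label{intr2}
For every $m\ge1$, the norm of $P_m$ on $H^1_{m\,\mathrm{last}}(\T^\N)$ is at
most $\frac32\cdot3^m$.
\end{intrthm}

Several ideas below are borrowed. The operator $T_z$ is the usual noise operator,
and tensoring a one-variable inequality for it is the standard method of
hypercontractivity \cite{bonami}. The same kind of iteration is used for Hardy
spaces in \cite{bayart}. Bounding projections through a holomorphic extension of
the noise semigroup is the idea of Pisier's $K$-convexity theorem \cite{pisier}.
In $L^p$, $1<p<\infty$, the contractivity of $T_z$ for small negative $z$
underlies the account of Bourgain's theorem in \cite[Section 10.4]{odonnell}; see
also \cite{hopkins}. The closest one-variable results that we know are Bourgain's
complex convexity inequality \cite{bourgembed}, which also rests on
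factorization, and the computation of the norm of $\id-\E$ on $H^1(\D)$ by Brevig
and Seip \cite{BS}, which uses square roots and orthogonality. What we add is the
identity \eqref{eq:key}, the sharp contraction that it yields, and their
application to $P_m$.

Section \ref{sec:prelim} fixes notation and recalls two elementary facts. The
whole proof of boundedness consists of Lemma \ref{lem:key} and Theorem
\ref{thm:main}. The rest of Section \ref{sec:main} verifies the last sentence of
Theorem \ref{intr1}. Section \ref{sec:last}, which is not needed for Theorem
\ref{intr1}, contains the proof of Theorem \ref{intr2}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Hardy spaces and Hoeffding projections.}
Let $\D$ be the open unit disc and $\T$ the unit circle. We write $\E$ for the
integral against normalized Haar measure on $\T$ or on a power of $\T$. For
$I\subset\N$, the characters of $\T^I$ are the monomials $x^n=\prod_jx_j^{n_j}$,
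where $n$ is an integer sequence with finite support
$\supp n=\{j:n_j\ne0\}\subset I$. An \emph{analytic polynomial} is a linear
combination of monomials with all $n_j\ge0$, and $H^1(\D^I)$ is the closure of
the analytic polynomials in $L^1(\T^I)$. The Hoeffding projection $P_m$ is the
Fourier multiplier
\[
P_mx^n=\begin{cases}x^n&\text{if }|\supp n|=m,\\ 0&\text{otherwise.}\end{cases}
\]
By density, it suffices to estimate a multiplier on polynomials, each of which
depends on finitely many variables. The symbol $\|P_m\|$ always denotes the norm
on $H^1(\D^\N)$.

\textbf{Tensor products.}
Let $A_1,\dots,A_k$ be a partition of $\{1,\dots,N\}$ and let $M_j$ be a bounded
multiplier on $H^1(\D^{A_j})$. The operator $M_1\otimes\dots\otimes M_k$ applies
each $M_j$ in turn in the variables indexed by $A_j$. For an analytic polynomial
$f$ on $\T^N$,
\begin{equation}\label{eq:tensor}
\|(M_1\otimes\dots\otimes M_k)f\|_1\le\|M_1\|\cdots\|M_k\|\,\|f\|_1 .
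\end{equation}
To see this, freeze the variables outside $A_j$, apply the bound for $M_j$, and
integrate over the frozen variables. The outcome of each step is again an
analytic polynomial, so the step can be repeated.

\textbf{Factorization.}
Every analytic polynomial $f\neq0$ of one variable can be written as
\begin{equation}\label{eq:factor}
f=gh,\qquad |g|^2=|h|^2=|f|\ \text{ on }\T,
\end{equation}
with $g,h$ analytic in $\D$ and continuous on $\overline\D$. This is the simplest
case of the F.~Riesz factorization. Indeed, let
$B(x)=\prod_\alpha\frac{x-\alpha}{1-\bar\alpha x}$, where $\alpha$ runs over the
zeros of $f$ in $\D$ with multiplicity. Then $|B|=1$ on $\T$, and $f/B$ is a
polynomial with no zeros in $\D$. Take $g=(f/B)^{1/2}$ and $h=Bg$.

\section{Boundedness of $P_m$ on $H^1(\D^\N)$}\label{sec:main}

For $z\in\C$ and $f\in H^1(\D)$, put
\[ T_zf=f(0)+z\bigl(f-f(0)\bigr). \]

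\begin{lem}\label{lem:key}
If $|z|\le\frac12$, then $T_z$ is a contraction on $H^1(\D)$.
\end{lem}

\begin{proof}
Let $f$ be an analytic polynomial with $\|f\|_1=1$. Write the factors in
\eqref{eq:factor} as $g=a+u$ and $h=b+v$, where $a,b$ are constants and
$u(0)=v(0)=0$. Since $u$ and $v$ are orthogonal to constants,
\[ |a|^2+\|u\|_2^2=|b|^2+\|v\|_2^2=1. \]
As $f(0)=ab$, we have
\begin{equation}\label{eq:key}
T_zf=ab+z(av+bu+uv)=(a+zu)(b+zv)+z(1-z)\,uv.
\end{equation}
Estimate both products on the right by
$\|\varphi\psi\|_1\le\frac12(\|\varphi\|_2^2+\|\psi\|_2^2)$. Using orthogonality
again, together with $|z|^2\le\frac14$ and $|z(1-z)|\le\frac34$, we get
\[
\|T_zf\|_1\le
\tfrac12\Bigl(|a|^2+\tfrac14\|u\|_2^2+|b|^2+\tfrac14\|v\|_2^2\Bigr)
+\tfrac12\Bigl(\tfrac34\|u\|_2^2+\tfrac34\|v\|_2^2\Bigr)=1.\qedhere
\]
\end{proof}

\begin{thm}\label{thm:main}
For every $m\ge0$ we have $\|P_m\|\le2^m$.
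\end{thm}

\begin{proof}
Let $f$ be an analytic polynomial on $\T^N$. Acting in the variable $x_j$, the
operator $T_z$ multiplies $x^n$ by $z$ if $n_j\neq0$ and fixes it otherwise.
Hence
\begin{equation}\label{eq:gen}
T_z^{\otimes N}f=\sum_{k=0}^N z^kP_kf,
\end{equation}
and therefore
\[
P_mf=2^m\int_0^{2\pi}\e^{-imt}\,T_{\e^{it}/2}^{\otimes N}f\,\frac{dt}{2\pi}.
\]
By Lemma \ref{lem:key} and \eqref{eq:tensor}, the integrand has $L^1$ norm at
most $\|f\|_1$ for every $t$.
\end{proof}

This completes the proof of boundedness. Since $\|P_1\|\ge1$ and
$2^m\le\e^{m-1}$ for $m\ge4$, Theorem \ref{thm:main} contains \eqref{eq:RW} for
$m\ge4$, while for $m=1$ the two sides of \eqref{eq:RW} coincide. The next
proposition is needed only to match that constant for $m=2,3$. It is the
averaging argument of \cite{RW}, with independent colours in place of blocks of
equal size, so that no limit has to be taken.

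\begin{prop}
For $m\ge1$ we have
$\|P_m\|\le\frac{m^m}{m!}\|P_1\|^m\le\frac1\e(\e\|P_1\|)^m$.
\end{prop}

\begin{proof}
Colour $1,\dots,N$ independently and uniformly with $m$ colours. Let $Q$ be the
tensor product of $m$ copies of $P_1$, one acting on each colour class (so $Q=0$
if a class is empty). By \eqref{eq:tensor}, $Q$ has norm at most $\|P_1\|^m$. It
fixes $x^n$ if each colour occurs exactly once in $\supp n$, and annihilates it
otherwise. The first case has probability $m!/m^m$ if $|\supp n|=m$, and is
impossible if $|\supp n|\ne m$. So the average of $Q$ is $\frac{m!}{m^m}P_m$,
which gives the first inequality. The second follows from
$m^m/m!=\prod_{k=1}^{m-1}(1+1/k)^k\le\e^{m-1}$.
\end{proof}

An exponential lower bound for $\|P_m\|$, with an unspecified base greater than
$1$, is given in \cite[Proposition 4.6]{RW}. The identity \eqref{eq:key} also
determines the exact base. The test functions are squares of M\"obius maps, as in
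\cite{BS}.

\begin{prop}
$\limsup_{m\to\infty}\|P_m\|^{1/m}=2$.
\end{prop}

\begin{proof}
If not, then by Theorem \ref{thm:main} the upper limit is less than $2$, and
$C=\sum_mr^m\|P_m\|$ is finite for some $r>\frac12$. Applying \eqref{eq:gen} to
$f(x_1)\cdots f(x_N)$ gives $\|T_{-r}f\|_1^N\le C\|f\|_1^N$ for all $N$ and all
analytic polynomials $f$ on $\T$. Thus $T_{-r}$ is a contraction on $H^1(\D)$.

For $0<\rho<1$, let
\[
u(x)=\frac{(1-\rho)x}{r(1-\rho x)},\qquad\text{so that}\qquad
1-ru(x)=\frac{1-x}{1-\rho x},
\]
and let $f=(1+u)^2$. Then $\|f\|_1=1+\|u\|_2^2$ and, as in \eqref{eq:key},
\[ T_{-r}f=(1-ru)^2-r(1+r)u^2. \]
On $\T$ we have $(1-x)^2=-x|1-x|^2$, so the unimodular function
$\phi=-x\bar u/u$ satisfies $\phi\,(1-ru)^2=|1-ru|^2$ and $\phi u^2=-x|u|^2$.
Also $\E(x|u|^2)=\rho\|u\|_2^2$, because $|u|^2$ is a multiple of the Poisson
kernel at $\rho$. Consequently
\[
1+\|u\|_2^2\ge\|T_{-r}f\|_1\ge\E(\phi\,T_{-r}f)
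=1+\bigl(r^2+\rho r(1+r)\bigr)\|u\|_2^2 .
\]
Hence $r^2+\rho r(1+r)\le1$. Letting $\rho\to1$ gives $2r^2+r\le1$, which
contradicts $r>\frac12$.
\end{proof}

All parts of Theorem \ref{intr1} are now proved.

\section{Boundedness of $P_m$ on $H^1_{m\,\mathrm{last}}(\T^\N)$}\label{sec:last}

Following \cite{RW}, let $H^1_{m\,\mathrm{last}}(\T^\N)$ be the closed span in
$L^1(\T^\N)$ of the monomials $x^n$ for which the last $m$ nonzero entries of $n$
(all of them, if there are fewer than $m$) are positive. Equivalently,
\begin{equation}\label{eq:last}
n_j\ge0\quad\text{whenever}\quad|\supp n\cap(j,\infty)|<m.
\end{equation}
For $m=1$ this is the space of Hardy martingales. The spaces decrease as $m$
grows, so Theorem \ref{intr2} also bounds $P_k$ on
$H^1_{m\,\mathrm{last}}(\T^\N)$ for $1\le k\le m$.

We need a vector-valued relative of Lemma \ref{lem:key}. Below, $|\cdot|$ is the
Euclidean norm.

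\begin{lem}\label{lem:vector}
Let $G:\T\to\C^d$ be an analytic polynomial and let $c\in\C^d$ satisfy
$|c|\ge|\E G|$. Then
\[ \E|c+G-\E G|-|c|\le3\bigl(\E|G|-|\E G|\bigr). \]
\end{lem}

\begin{proof}
Assume $G\ne0$. By the Fej\'er--Riesz theorem \cite[Section 53]{RN}, every
nonzero nonnegative trigonometric polynomial equals $|q|^2$ on $\T$ for some
analytic polynomial $q$ without zeros in $\D$. Choose such a $q$ for $|G|^2$. The
rational function $G/q$ has modulus $1$ on $\T$, and so it has no poles in
$\overline\D$. Thus $g=q^{1/2}$ and $h=gG/q$ give a factorization $G=gh$ as in
\eqref{eq:factor}, with $g$ scalar and $h$ vector-valued.

Write $g=a+u$ and $h=b+v$ with $u(0)=0$ and $v(0)=0$, and set
\[
t=\tfrac12\bigl(|a|^2+|b|^2\bigr),\qquad
s=\tfrac12\bigl(\|u\|_2^2+\|v\|_2^2\bigr),\qquad
\delta=\E|G|-|\E G|.
\]
Then $s+t=\E|G|$ and $t\ge|ab|=|\E G|$, whence $s\le\delta$ and
$t\le|c|+\delta$. We have $G-\E G=w+uv$, where $w=av+ub$ has mean zero. By the
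Cauchy--Schwarz inequality, $\|w\|_2^2\le4ts$ and $\|uv\|_1\le s$. Therefore
\[
\E|c+w+uv|\le\|c+w\|_2+s
\le\bigl(|c|^2+4(|c|+\delta)\delta\bigr)^{1/2}+\delta=|c|+3\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intr2}]
For $\xi=(\xi_0,\dots,\xi_m)\in\C^{m+1}$, put
\[
S\xi=(0,\xi_0,\dots,\xi_{m-1}),\qquad
|\xi|_k=|(\xi_0,\dots,\xi_k)|,\qquad
\nu(\xi)=\sum_{k=0}^m3^{-k}|\xi|_k .
\]
For a trigonometric polynomial $F:\T\to\C^{m+1}$, let $T_SF=\E F+S(F-\E F)$. We
claim that
\begin{equation}\label{eq:nu}
\E\,\nu(T_SF)\le\E\,\nu(F)\qquad\text{if $F_0,\dots,F_{m-1}$ are analytic.}
\end{equation}
Let $\delta_k(F)=\E|F|_k-|\E F|_k\ge0$. Note that $\E T_SF=\E F$ and
$\delta_0(T_SF)=0$. For $1\le k\le m$, Lemma \ref{lem:vector} with
$G=(0,F_0,\dots,F_{k-1})$ and $c=(\E F_0,\dots,\E F_k)$ gives
$\delta_k(T_SF)\le3\delta_{k-1}(F)$. Hence
\[ \sum_{k=0}^m3^{-k}\delta_k(T_SF)\le\sum_{k=0}^m3^{-k}\delta_k(F), \]
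and adding $\nu(\E F)$ to both sides proves \eqref{eq:nu}.

Now let $f=\sum_n\hat f(n)x^n$ be a polynomial on $\T^N$ whose frequencies
satisfy \eqref{eq:last}. With $e_0=(1,0,\dots,0)$, define
\[
F^{(j)}=\sum_n\hat f(n)\,x^n\,S^{|\supp n\cap(j,N]|}e_0,\qquad 0\le j\le N.
\]
Then $F^{(N)}=fe_0$ and $F^{(0)}=(P_0f,\dots,P_mf)$. For $j\ge1$, we obtain
$F^{(j-1)}$ from $F^{(j)}$ by applying $T_S$ in the variable $x_j$. By
\eqref{eq:last}, the coordinates $0,\dots,m-1$ of $F^{(j)}$ are analytic in
$x_j$. So \eqref{eq:nu} and Fubini's theorem give
$\E\,\nu(F^{(j-1)})\le\E\,\nu(F^{(j)})$, and finally
\[
3^{-m}\|P_mf\|_1\le\E\,\nu(F^{(0)})\le\E\,\nu(F^{(N)})\le\tfrac32\|f\|_1 .
\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bayart} F.~Bayart, \emph{Hardy spaces of Dirichlet series and their
composition operators}, Monatsh. Math. \textbf{136} (2002), 203--236.

\bibitem{bonami} A.~Bonami, \emph{\'Etude des coefficients de Fourier des
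fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), no.~2, 335--402.

\bibitem{bourgwalsh} J.~Bourgain, \emph{Walsh subspaces of $L^p$-product spaces},
S\'eminaire d'Analyse Fonctionnelle 1979--1980, \'Ecole Polytechnique,
Palaiseau, 1980.

\bibitem{bourgembed} J.~Bourgain, \emph{Embedding $L^1$ in $L^1/H^1$}, Trans.
Amer. Math. Soc. \textbf{278} (1983), 689--702.

\bibitem{BS} O.~F.~Brevig and K.~Seip, \emph{The norm of the backward shift on
$H^1$ is $2/\sqrt3$}, Pure Appl. Funct. Anal. \textbf{9} (2024), 991--994.

\bibitem{hoeffding} W.~Hoeffding, \emph{A class of statistics with asymptotically
normal distribution}, Ann. Math. Statist. \textbf{19} (1948), 293--325.

\bibitem{hopkins} M.~Hopkins, \emph{Hypercontractivity on HDX II: Symmetrization
and $q$-norms}, arXiv:2408.16687.

\bibitem{kwapien} S.~Kwapie\'n, \emph{On Hoeffding decomposition in $L_p$},
Illinois J. Math. \textbf{54} (2010), 1205--1211.

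\bibitem{odonnell} R.~O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge
University Press, 2014.

\bibitem{pisier} G.~Pisier, \emph{Holomorphic semi-groups and the geometry of
Banach spaces}, Ann. of Math. \textbf{115} (1982), 375--392.

\bibitem{RN} F.~Riesz and B.~Sz.-Nagy, \emph{Functional Analysis}, Ungar, New
York, 1955.

\bibitem{RW} M.~Rzeszut and M.~Wojciechowski, \emph{Hoeffding decomposition in
$H^1$ spaces}, arXiv:1906.01405.

\bibitem{zinn} J.~Zinn, \emph{Comparison of martingale difference sequences},
Probability in Banach Spaces V, Lecture Notes in Math. \textbf{1153}, Springer,
1985, 453--457.

\end{thebibliography}

\end{document}
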